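# A short proof of the Mauduit–Rivat–Hanna prime number theorem for digital functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mauduit and Rivat bounded $\sum_{n\le x}\Lambda(n)f(n)e(\vartheta n)$ for functions $f$ having a carry property and a Fourier property. Hanna extended their bound to a weaker carry property. We give a short, self-contained proof of Hanna's theorem. After one application of van der Corput's inequality, the type I sums are handled by Parseval's identity for additive characters, and the type II sums by Parseval's identity for Dirichlet characters. The proof needs a weaker Fourier hypothesis and gives a stronger bound.

## 1. Introduction

### 1.1 Hanna's theorem

Fix an integer $q\ge2$ and a function $f:\{0,1,2,\dots\}\to\mathbb C$ with $|f|=1$. Write $e(t)=e^{2\pi it}$. If $Q$ is a power of $q$, put $f_Q(y)=f(y\bmod Q)$ for $y\in\mathbb Z$.

Let $K$ and $H$ be powers of $q$. Call a block $[lK,(l+1)K)$ *$H$-bad* if the identity

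$$f(y+k)\overline{f(y)}=f_{KH}(y+k)\overline{f_{KH}(y)}\tag{1}$$

fails for some $y$ in the block and some $0\le k<K$. The two hypotheses of the theorem are the following.

**Carry property (C).** There are constants $C,a\ge0$ such that, for every power $K$ of $q$ and all integers $1\le\nu<\lambda$, at most $C\nu^aq^{\lambda-\nu}$ of the blocks $[lK,(l+1)K)$ with $0\le l<q^\lambda$ are $q^\nu$-bad.

**Fourier property (F).** There are a constant $c>0$ and a nondecreasing function $\gamma$ tending to infinity such that, for all integers $\lambda\ge 0$ and $0\le\kappa\le c\lambda$ and all real $t$,

$$\Big|\sum_{0\le y<q^\lambda}f(q^\kappa y)e(ty)\Big|\le q^{\lambda-\gamma(\lambda)}.$$

Hanna's weak carry property allows $O(q^{\lambda-\nu+\log\nu})$ bad blocks. It is therefore (C) with $a=\log q$.

**Theorem A** (Hanna [H, Théorème 1.3]). *Assume (C) with $a=\log q$, and assume (F). Put $\gamma_0=\gamma(2\lfloor\log x/(80\log q)\rfloor)$. Then, as $x\to\infty$ and uniformly in $\vartheta\in\mathbb R$,*

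$$\sum_{n\le x}\Lambda(n)f(n)e(\vartheta n)\ll c_1(q)\,(\log x)^{c_2(q)}\,x\,q^{-\gamma_0/20+\log(\gamma_0/20)},$$

*where $c_2(q)=4+\frac14\log q+\frac14\max(\omega(q),2)$.*

Here $\omega(q)$ is the number of distinct prime factors of $q$, and $c_1(q)>0$ is an explicit function of $q$. The constant in Hanna's carry property depends on $q$ and $f$, and hence so does the implied constant. The value of $c_1(q)$ thus plays no role.

### 1.2 Previous proofs

Mauduit and Rivat first treated the sum of digits [MR1]; Green [G] gives an exposition of the binary case. That argument needs an $L^1$ Fourier bound which fails, for example, for the Rudin–Shapiro sequence. In [MR2] they introduced (C) and (F), and proved a bound of the above shape for $a=0$ and $c\ge10$.

Hanna's proof describes the changes to be made in [MR2] and refers to that paper for the rest. Müllner [Mü] extended the method to matrix-valued functions with a still weaker carry property, again with $c\ge10$. Drappeau and Hanna [DH] reworked it in number fields, also assuming that $c$ is large enough.

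To my knowledge, all existing proofs of the general theorem follow the scheme of [MR2]. There the type I estimate uses the large sieve. The type II estimate uses:

- two van der Corput steps and a doubly truncated function;
- Vaaler's polynomials, to detect the middle digits of a product;
- a case analysis of sums of products of four Fourier coefficients;
- a separate mean-square estimate for these coefficients.

### 1.3 What is new

We prove the following theorem without any of this machinery.

**Theorem B.** *Assume (C). Let $x\ge q^4$ and $\ell=\lfloor\log x/(4\log q)\rfloor$. Suppose that $\Gamma\ge1$ satisfies*

$$\Big|\sum_{0\le y<q^\lambda}f(y)e(ty)\Big|\le q^{\lambda-\Gamma}\qquad\text{for all integers }\lambda\ge\ell\text{ and all }t\in\mathbb R.\tag{2}$$

*Then, for all real $\vartheta$,*

$$\sum_{n\le x}\Lambda(n)f(n)e(\vartheta n)\ll x(\log x)^3\,\Gamma^{a/2}q^{-\Gamma/20}.$$

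*The implied constant depends only on $q$, $C$ and $a$.*

**Theorem B implies Theorem A.** For large $x$ we have $\gamma_0\ge1$. Since $2\lfloor\log x/(80\log q)\rfloor\le\ell$ and $\gamma$ is nondecreasing, the case $\kappa=0$ of (F) gives (2) with $\Gamma=\gamma_0$. Finally, $3<c_2(q)$, and for $a=\log q$ we have $\gamma_0^{a/2}\le\gamma_0^a=20^aq^{\log(\gamma_0/20)}$. ∎

Only the case $\kappa=0$ of (F) is used, so there is no condition on $c$. One may also take $\Gamma=\gamma(\ell)$. When $\gamma$ is linear, this makes the exponent of the power saving ten times that of Theorem A.

The new idea is to apply the carry property a second time, to the *lowest* digits. This shows that $f$ correlates with no product of an additive character and a Dirichlet character modulo a power of $q$ (Lemma 2). The type II correlation is diagonal in the basis of these Dirichlet characters, so it is small (Lemma 3).

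The opening step of Section 4, van der Corput's inequality followed by truncation, is due to Mauduit and Rivat [MR1, MR2]. Studying a character to a powerful modulus on the groups $1+W\mathbb Z$ goes back to Postnikov [P]. Completion of sums and Vaughan's identity [V] are classical; see [IK, Chapters 12 and 13]. Beyond Cauchy–Schwarz, orthogonality and geometric series, the only estimate we quote is the elementary bound $\sum_{k\le X}\tau(k)^2\ll X(\log X)^3$ for $X\ge2$, where $\tau$ is the divisor function.

## 2. Notation

From now on we assume the hypotheses of Theorem B. Implied constants depend only on $q$, $C$ and $a$. The theorem is trivial for $\Gamma<10$, so assume $\Gamma\ge10$ and put

$$\rho=\lfloor\Gamma/10\rfloor,\qquad R=q^\rho,\qquad U=q^\ell,\qquad L=\log x.$$

Squaring (2) with $\lambda=\ell$ and integrating over $t\in[0,1]$ gives $\Gamma\le\ell/2$. Hence

$$q\le R,\qquad R^{20}\le U\le x^{1/4}.\tag{3}$$

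A *unit* is an integer coprime to $q$, and $\chi_0$ is the indicator function of the units. A *character* is a Dirichlet character, not necessarily primitive, whose modulus has the same prime factors as $q$. The symbol $\mathbb E$ denotes the mean value of a periodic function on $\mathbb Z$, and $\|t\|$ is the distance from $t$ to $\mathbb Z$.

We use the two hypotheses in the following forms.

**Fourier bound.** If $Q\ge U$ is a power of $q$ and $t$ is rational, then

$$|\mathbb E_y\,f_Q(y)e(ty)|\le R^{-10}.\tag{4}$$

Indeed, the mean vanishes unless $Qt\in\mathbb Z$, and in that case (2) applies.

**Carry bound.** Let $K$ be a power of $q$, and let $H\in\{R,R^4\}$, $1\le m\le K$ and $Y\ge KH$. Then

$$\#\{0\le y\le Y:\ m\mid y,\ \text{(1) fails for some }0\le k<K\}\ll\frac{\rho^aY}{mH}.\tag{5}$$

Indeed, take the least $\lambda$ with $q^\lambda>Y/K$, so that $H<q^\lambda\le qY/K$. The first $q^\lambda$ blocks cover $[0,Y]$. By (C), only $O(\rho^aY/(KH))$ of them are $H$-bad, and each block contains at most $2K/m$ multiples of $m$.

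## 3. Characters

The first lemma says that shifts of a character are exactly orthogonal along residue classes.

**Lemma 1.** *Let $\chi$ be a character and $W>1$ a power of $q$. Let $d$ be the least positive integer such that $dW$ is a period of $\chi$. If $A$ has period $W$ and $d\nmid k$, then*

$$\mathbb E_y\,A(y)\chi(y+k)\overline{\chi(y)}=0.$$

*Proof.* Work modulo a power of $q$ divisible by $W$ and by the modulus of $\chi$. It suffices to show that $\chi(y+k)\overline{\chi(y)}$ sums to zero over each class $y\in u+W\mathbb Z$. We may assume that $u$ and $u+k$ are units, since otherwise every term vanishes. Then

$$\chi(y+k)\overline{\chi(y)}=\chi(1+ky^{-1}).$$

As $y$ runs over $u+W\mathbb Z$, its inverse runs over $u^{-1}+W\mathbb Z$. So $1+ky^{-1}$ is uniformly distributed on $(1+ku^{-1})+kW\mathbb Z$. Since $1+ku^{-1}$ is a unit, this set is a coset of the multiplicative group $1+kW\mathbb Z$.

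The sum therefore vanishes unless $\chi$ is trivial on that group. If it is, then $\chi(z+kW)=\chi(z)\chi(1+kWz^{-1})=\chi(z)$ for every unit $z$. Thus $kW$ is a period of $\chi$, and $d\mid k$. ∎

**Lemma 2.** *Let $Q\ge U$ be a power of $q$, let $\theta$ be rational, and put $G(y)=f_Q(y)e(\theta y)$. Then for every character $\chi$,*

$$\mathbb E\,G\chi\ll\rho^aR^{-4}.$$

*Proof.* Put $K=R^8$, $H=R^4$ and $W=KH=R^{12}$. By (3), $W$ divides $Q$. The functions

$$A_j(y)=f_W(y-j)\overline{f_W(y)}\,e(-\theta j)$$

have modulus $1$ and period $W$. Consider the statement

$$G(y)=G(y+j)A_j(y+j)\qquad\text{for all }0\le j<K.$$

Its truth depends only on $y\bmod Q$, and for $0\le y<Q-K$ it is equivalent to (1) for all $0\le k<K$. By (5) with $m=1$ and $Y=Q$, it fails for a proportion $O(\rho^a/H+K/Q)=O(\rho^aR^{-4})$ of all $y$. Multiply by $\chi(y)$, average over $y$ and $j$, and replace $y$ by $y-j$. This gives

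$$\mathbb E\,G\chi=\mathbb E\,G\psi+O(\rho^aR^{-4}),\qquad\text{where}\quad\psi(y)=\frac1K\sum_{0\le j<K}A_j(y)\chi(y-j).$$

Let $d$ be as in Lemma 1. By that lemma, the terms of $\psi$ with indices $j$ and $j'$ are orthogonal unless $j\equiv j'\pmod d$. Hence

$$\mathbb E|\psi|^2\le\frac1d+\frac1K.$$

If $d\ge K$, then $|\mathbb E\,G\psi|\le(2/K)^{1/2}=\sqrt2\,R^{-4}$ by Cauchy–Schwarz.

If $d<K$, expand $\psi$, which has period $dW$, in its finite Fourier series. By Cauchy–Schwarz and Parseval, the absolute values of the coefficients sum to at most $(dW\,\mathbb E|\psi|^2)^{1/2}\le(2W)^{1/2}$. So (4) gives $|\mathbb E\,G\psi|\le(2W)^{1/2}R^{-10}=\sqrt2\,R^{-4}$. ∎

For $r\ge1$, let $s(r)$ be the largest divisor of $r$ composed of primes dividing $q$.

**Lemma 3.** *Let $Q\ge U$ be a power of $q$ and let $F=\chi_0f_Q$. For integers $r\ge1$ and $h$, put*

$$D_{r,h}(n)=\mathbb E_m\,F(m(n+r))\overline{F(mn)}\,e(hm/Q).$$

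*Then $\mathbb E_n|D_{r,h}(n)|^2\ll s(r)\rho^{2a}R^{-8}$.*

*Proof.* Write $s=s(r)$. Since $r/s$ is invertible modulo $Q$, there is $\theta\in(sQ)^{-1}\mathbb Z$ with $r\theta\equiv h/Q\pmod1$. The function $V(y)=F(y)e(\theta y)$ has period $sQ$, is supported on the units, and satisfies

$$D_{r,h}(n)=\mathbb E_m\,V(m(n+r))\overline{V(mn)}.$$

Expand $V=\sum_\chi\alpha_\chi\chi$ in the characters modulo $sQ$, and put $\delta=\varphi(q)/q$. Parseval gives $\sum_\chi|\alpha_\chi|^2=1$, and Lemma 2 gives

$$\alpha_\chi=\delta^{-1}\,\mathbb E\,V\overline\chi\ll\rho^aR^{-4}.$$

By orthogonality in $m$,

$$D_{r,h}(n)=\delta\sum_\chi|\alpha_\chi|^2\chi(n+r)\overline{\chi(n)}.$$

This vanishes unless $n$ is a unit, and then $\chi(n+r)\overline{\chi(n)}=\chi(1+rn^{-1})$. Since $\gcd(r,sQ)=s$, the map $n\mapsto1+rn^{-1}$ is at most $s$-to-one modulo $sQ$. Therefore

$$\mathbb E_n|D_{r,h}(n)|^2\le s\,\mathbb E_z\Big|\sum_\chi|\alpha_\chi|^2\chi(z)\Big|^2\le s\sum_\chi|\alpha_\chi|^4\le s\max_\chi|\alpha_\chi|^2\ll s\rho^{2a}R^{-8}.\qquad∎$$

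## 4. Sums of type I and type II

Put $g(y)=\chi_0(y)f(y)e(\vartheta y)$, and write $m\sim M$ for $M/q\le m<M$.

**Proposition 4.** *Let $M$ be a power of $q$ with $q\le M\le q\sqrt x$, and let $|b_n|\le1$. If $M\le U$, assume in addition that $(b_n)$ is the indicator function of an interval. Then*

$$S:=\sum_{m\sim M}\Big|\sum_{n\le x/m}b_n\,g(mn)\Big|\ll xL\rho^{a/2}R^{-1/2}.$$

*Proof.* Put $T=U$ if $M\le U$, and $T=R$ otherwise. Let

$$N=qx/M,\qquad Q=MTR,\qquad F=\chi_0f_Q.$$

By (3) we have $R\le T\le\sqrt x\le N$ and $U\le Q\le x$.

**Reduction to a periodic function.** Let $(z_n)$ be supported in $[1,N]$. Cauchy–Schwarz applied to $T\sum_nz_n=\sum_n\sum_{0\le j<T}z_{n+j}$ gives van der Corput's inequality

$$\Big|\sum_nz_n\Big|^2\le\frac{2N}T\sum_{|r|<T}\Big(1-\frac{|r|}T\Big)\sum_nz_{n+r}\overline{z_n}.$$

Apply Cauchy–Schwarz to the sum over $m$ in $S$, and then this inequality to each inner sum. Since $MN=qx$, we get

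$$S^2\ll\frac{x^2}T+\frac xT\sum_{1\le r<T}\Big|\sum_{m\sim M}\ \sum_{n\le x/m-r}b_{n+r}\overline{b_n}\,g(mn+mr)\overline{g(mn)}\Big|.$$

Here $mr<MT$. By (5) with $K=MT$, $H=R$ and $Y=x$, replacing $f$ by $f_Q$ changes each double sum by $O\big(\sum_{m\sim M}\rho^ax/(mR)\big)=O(\rho^ax/R)$. Thus

$$\frac{S^2}{x^2}\ll\frac{\rho^a}R+\Delta,\qquad\Delta=\frac1{xT}\sum_{1\le r<T}|\Sigma_r|,$$

where

$$\Sigma_r=\sum_{m\sim M}\ \sum_{n\le x/m-r}b_{n+r}\overline{b_n}\,F(m(n+r))\overline{F(mn)}\,e(\vartheta mr).$$

It suffices to prove that $\Delta\ll L^2\rho^a/R$.

**Type I: $M\le U$.** Put $\widehat F(h)=\mathbb E_yF(y)e(-hy/Q)$ and

$$\sigma(k)=\mathbb E_y\,F(y+k)\overline{F(y)}=\sum_{h\bmod Q}|\widehat F(h)|^2e(hk/Q).$$

Expanding $\chi_0$ in additive characters modulo $q$ and using (4) gives $\widehat F(h)\ll R^{-10}$. Since $\sum_h|\widehat F(h)|^2\le1$, Parseval gives

$$\sum_{k\bmod Q}|\sigma(k)|^2=Q\sum_{h\bmod Q}|\widehat F(h)|^4\ll QR^{-20}.$$

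Only units $m$ contribute to $\Sigma_r$. For each of them, $n$ runs with weight $1$ over an interval of at most $N$ integers. As $n$ runs over $Q$ consecutive integers, $mn$ runs over all residues modulo $Q$. Hence

$$|\Sigma_r|\le\sum_{m\sim M}\big(N|\sigma(mr)|+Q\big).$$

Collect the terms with $mr=k$, noting that $k<MT=Q/R$. By Cauchy–Schwarz and (3),

$$\Delta\ll\frac1{MT}\sum_{k<MT}\tau(k)|\sigma(k)|+\frac{MQ}x\ll\frac{(MTL^3)^{1/2}(QR^{-20})^{1/2}}{MT}+\frac{U^3R}x\ll\frac{L^{3/2}}{R^9}.$$

**Type II: $M>U$.** Now $T=R$ and $Q=MR^2$. For fixed $n$, the variable $m$ in $\Sigma_r$ runs over an interval of at most $Q$ integers. By Fourier inversion,

$$F(m(n+r))\overline{F(mn)}=\sum_{h\bmod Q}D_{r,h}(n)\,e(-hm/Q).$$

Summing the geometric series in $m$ gives

$$|\Sigma_r|\le\sum_{h\bmod Q}\min\Big(Q,\frac1{\|\vartheta r-h/Q\|}\Big)\sum_{n\le N}|D_{r,h}(n)|.$$

The minima sum to $O(QL)$. The function $D_{r,h}$ has period $Q$, and $Q\le qNR^2$ because $M\le q\sqrt x\le qN$. So Cauchy–Schwarz and Lemma 3 give

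$$\sum_{n\le N}|D_{r,h}(n)|\le\big(N(N+Q)\,\mathbb E|D_{r,h}|^2\big)^{1/2}\ll N\,s(r)^{1/2}\rho^aR^{-3}.$$

Since $QN=qxR^2$, we obtain $\Sigma_r\ll xL\,s(r)^{1/2}\rho^a/R$. Finally, with $s$ running over the integers composed of primes dividing $q$,

$$\sum_{1\le r<R}s(r)^{1/2}\le\sum_s s^{1/2}\,\frac Rs=R\prod_{p\mid q}(1-p^{-1/2})^{-1}\ll R.$$

Hence $\Delta\ll L\rho^a/R$. ∎

## 5. Proof of Theorem B

Put $E=xL^3\rho^{a/2}R^{-1/2}$. Since $\rho\le\Gamma$ and $R^{-1/2}\ll q^{-\Gamma/20}$, it suffices to bound the sum in Theorem B by $O(E)$. The powers of the primes dividing $q$ contribute $O(L)$, so we may consider $\sum_{n\le x}\Lambda(n)g(n)$ instead.

Let $\mu$ be the Möbius function. Write $\mu=\mu_1+\mu_2$ and $\Lambda=\Lambda_1+\Lambda_2$, where the index $1$ denotes restriction to $n<U$. From $\Lambda_2=\mu*1*\Lambda_2$ and $1*\Lambda=\log$ we get Vaughan's identity

$$\Lambda=\Lambda_1+\mu_1*\log-(\mu_1*\Lambda_1)*1+\mu_2*(\Lambda_2*1).$$

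We sum each of the four terms against $g$ over $[1,x]$. Each time we apply Proposition 4, we first split the outer variable into $O(L)$ ranges $m\sim M$.

1. The term $\Lambda_1$ contributes at most $UL$, which is $O(E)$ by (3).

2. The term $\mu_1*\log$ contributes
$$\int_1^x\sum_{m<U}\mu(m)\sum_{t<n\le x/m}g(mn)\,\frac{dt}t.$$
This is $O(E)$ by Proposition 4, with $(b_n)$ the indicator function of $(t,\infty)$.

3. The function $\mu_1*\Lambda_1$ is supported on $m<U^2\le\sqrt x$, where its absolute value is at most $(1*\Lambda)(m)\le L$. Proposition 4 with $b_n=1$ shows that the third term contributes $O(E)$.

4. The last term contributes $\sum_{mn\le x}\mu_2(m)\beta(n)g(mn)$, where $\beta=\Lambda_2*1$. Both $\mu_2$ and $\beta$ vanish below $U$, and $0\le\beta\le L$ on $[1,x]$. Proposition 4 with $M>U$ and $b_n=\beta(n)/L$ bounds the part with $m\le\sqrt x$ by $O(E)$. In the remaining part we have $U\le n<\sqrt x$. We exchange the roles of the two variables and absorb the condition $m>\sqrt x$ into the coefficient $\mu_2(m)$. Proposition 4 again gives $O(E)$.

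This proves Theorem B, and with it Theorem A. ∎
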